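\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the Kuratsubo--Nakai theorems\\
on multiple Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuratsubo and Nakai described the spherical partial sums of the Fourier
series of the periodization of $(a^2-|x|^2)_+^\beta$, $\beta>-1$, in all
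dimensions. We give a short proof of their theorems on the Pinsky phenomenon,
the third phenomenon, the Gibbs--Wilbraham phenomenon and almost everywhere
convergence. One cutoff of the Dirichlet kernel replaces their expansion in
Riesz means, and all the lattice point estimates that we need are proved
directly. The same cutoff gives, in every dimension, their equivalence
between the convergence problem and the lattice point problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Three kinds of irregular behavior occur in the spherical Fourier sums of the
indicator function of a $d$-dimensional ball. Near the boundary the sums
overshoot, which is the Gibbs--Wilbraham phenomenon. For $d\ge3$ they diverge
at the center, as Pinsky, Stanton and Trapa~\cite{PST} found. This is the
Pinsky phenomenon. For $d\ge5$ they diverge at every rational point, although
they converge almost everywhere. This third phenomenon is due to
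Kuratsubo~\cite{K}.

The third phenomenon has an arithmetic origin. Write $e(z)=e^{2\pi iz}$,
denote by $\xi x$ the inner product in $\R^d$, and put
\[
 \cD(\lambda,x)=\int_{|\xi|<\lambda}e(\xi x)\,d\xi,\qquad
 \Delta(\lambda,x)=\sum_{m\in\Z^d,\ |m|<\lambda}e(mx)-\cD(\lambda,x).
\]
Estimating $\Delta$ is the weighted lattice point problem studied by
Landau~\cite{L} and Nov\'ak~\cite{N68,N72}. For $d=2$ and $x=0$ it is Gauss's
circle problem, and Hardy~\cite{H} conjectured the bound
$O(\lambda^{1/2+\ve})$.

Following an observation of Taylor in the case $d=2$, $\beta=-1/2$, Kuratsubo
and Nakai~\cite{KN} treated all three phenomena for
\[
 U(x)=U_{\beta,a}(x)=
 \begin{cases}(a^2-|x|^2)^\beta,&|x|<a,\\ 0,&|x|\ge a,\end{cases}
 \qquad
 u(x)=u_{\beta,a}(x)=\sum_{n\in\Z^d}U(x-n).
\]
The purpose of this paper is to give a simpler proof of their results.
Throughout, $\beta>-1$, $a>0$ and $\T^d=(-1/2,1/2]^d$. Let
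$\hat U(\xi)=\int U(y)e(-\xi y)\,dy$. The Fourier coefficients of $u$ are
$\hat U(m)$, so the partial sum and the partial integral are
\[
 S_\lambda(u)(x)=\sum_{|m|<\lambda}\hat U(m)e(mx),\qquad
 \sigma_\lambda(U)(x)=\int_{|\xi|<\lambda}\hat U(\xi)e(\xi x)\,d\xi .
\]
Let $r_d(a:x)$ be the number of $n\in\Z^d$ with $|x-n|=a$. Divide
$\T^d\setminus\{0\}$ into the set $E_a$, where $r_d(a:x)=0$, and the set
$G_a$, where $r_d(a:x)>0$. As in \cite{KN}, put
\begin{gather*}
 c(d)=\frac{d-3}2-\frac{d-1}{d+1},\qquad
 P^{[d]}_{\beta,a}=\frac{\Gamma(\beta+1)}{\Gamma(d/2)}\,
   a^{\frac{d-3}2+\beta}\pi^{\frac{d-4}2-\beta},\\
 L_{\beta,a}=\frac{\Gamma(\beta+1)}2\Big(\frac a\pi\Big)^\beta\,
   \frac{\sin(\beta\pi/2)}{\beta\pi/2}\quad(\beta\ne0),\qquad
 L_{0,a}=\frac12 .
\end{gather*}
Note that $c(d)\ge-1$, and that $c(d)<0$ exactly when $d\le4$.

We begin with the origin. Asymptotic statements refer to $\lambda\to\infty$.

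\begin{thm}\label{thm:origin}
For every $d\ge1$,
\begin{multline*}
 S_\lambda(u)(0)=u(0)+\big(\sigma_\lambda(U)(0)-U(0)\big)\\
 +r_d(a:0)\big(L_{\beta,a}+o(1)\big)\lambda^{-\beta}+O(\lambda^{c(d)-\beta}),
\end{multline*}
where
\begin{equation}\label{pinsky}
 \sigma_\lambda(U)(0)-U(0)
 =-P^{[d]}_{\beta,a}\cos\Big(2\pi a\lambda-\frac{d-1+2\beta}4\pi\Big)
 \lambda^{\frac{d-3}2-\beta}+O(\lambda^{\frac{d-5}2-\beta}).
\end{equation}
\end{thm}

We have $c(d)\le(d-3)/2$, with strict inequality for $d\ge2$. Hence this
contains both parts of \cite[Theorem~1.1]{KN}, and the Pinsky phenomenon
occurs for $\beta\le(d-3)/2$. The next theorem covers all the other points.

\begin{thm}\label{thm:point}
For $x\in\T^d\setminus\{0\}$ put
\[
 W_\lambda(x)=\lambda^\beta\big(S_\lambda(u)(x)-u(x)\big)-r_d(a:x)L_{\beta,a}.
\]
\begin{enumerate}
\item Let $1\le d\le4$. Then $W_\lambda(x)\to0$. If $\beta>c(d)$, then
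$S_\lambda(u)\to u$ uniformly on every compact subset of $E_a$.
\item Let $d\ge5$. Then $\lambda^{-\frac{d-5}2}W_\lambda(x)\to0$ if
$x\notin\Q^d$, whereas
\[
 0<\limsup_{\lambda\to\infty}\lambda^{-\frac{d-5}2}|W_\lambda(x)|<\infty
 \quad\text{if }x\in\Q^d.
\]
\end{enumerate}
\end{thm}

The last two theorems concern the overshoot near $G_a$ and almost everywhere
convergence.

\begin{thm}\label{thm:gibbs}
Let $1\le d\le4$, $-1<\beta\le0$ and $0<a<1/2$. If
$|x^\pm_\lambda|=a\mp(2\pm\beta)/(4\lambda)$, then
\[
 \lambda^\beta\big(S_\lambda(u)(x^\pm_\lambda)-u(x^\pm_\lambda)\big)\to
 \mp\frac{\Gamma(\beta+1)a^\beta(2\pm\beta)^\beta}{\pi2^\beta}
 \int_\pi^\infty\frac{\sin s}{(s\pm\frac\beta2\pi)^{\beta+1}}\,ds .
\]
\end{thm}

\begin{thm}\label{thm:ae}
If $d\ge1$ and $\beta>-1/2$, then $S_\lambda(u)(x)\to u(x)$ for a.e.\
$x\in\T^d$.
\end{thm}

\begin{rem}
Theorems~\ref{thm:point}--\ref{thm:ae} are Theorems~1.3--1.5 of \cite{KN},
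in the numbering of the arXiv version. There the last two are stated with the
further hypotheses $\beta>c(d)$ and $d\ge4$, respectively.
\end{rem}

The only earlier proof of these results that we know is the one in \cite{KN}.
It integrates by parts until the Poisson series of a Riesz mean converges
absolutely. This leaves lattice remainders of all orders up to $[(d+1)/2]$
and an infinite series of Bessel integrals. The remainders are handled by
Riesz's convexity theorem and four quoted theorems of Landau, Nov\'ak and
Kuratsubo. The integrals are handled by the Weber--Schafheitlin formulas.
We quote none of these results. The following changes make this possible.
\begin{itemize}
\item We cut off the Dirichlet kernel in space. The Poisson series then has
finitely many terms, and the only remainder that appears is $\Delta$.
\item We identify the constant terms in the asymptotics of
$\sigma_\lambda(U)$ by averaging in $\lambda$. No integral of a product of
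Bessel functions has to be evaluated.
\item We obtain divergence at rational points from the jumps of
$\lambda\mapsto S_\lambda(u)(x)$. One Gauss sum then replaces Nov\'ak's mean
square asymptotics.
\item We obtain almost everywhere convergence from orthogonality alone.
\end{itemize}
We take for granted only basic Fourier analysis, the textbook facts on Bessel
functions listed in Section~\ref{sec:identity}, and Minkowski's theorem in
the plane.

The individual devices have earlier sources. The cutoff and the estimate
\eqref{h} follow Carbery and Soria~\cite{CS}; see Ashurov~\cite{A} for an
account and a periodic version. Related comparisons of series with integrals
occur in Pinsky--Taylor~\cite{PT}, Brandolini--Colzani~\cite{BC} and
Taylor~\cite{T}. Lemma~\ref{lem:landau} is Landau's bound in the uniform form
of \cite{KN}, and we prove it by the usual smoothing. Lemma~\ref{lem:novak}
is due to Nov\'ak~\cite{N68,N72}. Our proof of it is a version of the circle
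method in which a theta function is bounded through a shortest lattice
vector, as in G\"otze~\cite{G}. The use of jumps for lower bounds is
classical for $\Delta(\lambda,0)$. The proof of Theorem~\ref{thm:ae} is the
argument of Rademacher and Menshov.

Section~\ref{sec:identity} compares the series with the integral.
Section~\ref{sec:inversion} treats the integral, and
Section~\ref{sec:lattice} the lattice sums. The theorems above are deduced in
Section~\ref{sec:proof}. Section~\ref{sec:relation} proves the equivalence
with Hardy's conjecture.

\section{Fundamental identity}\label{sec:identity}

We write $f\lesssim g$ for $f\le Cg$. The constant may depend on $d,\beta,a$
and on fixed auxiliary functions and exponents. It may depend on $x$ only
when $x$ has been fixed. Let $B_r=\{\xi\in\R^d:|\xi|<r\}$, and put
\[
 \kappa=\frac{d+1}2+\beta,\qquad C_0=\Gamma(\beta+1)a^\beta\pi^{-\beta-1}.
\]
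By \cite[Chapter~IV, Theorems~3.3 and~4.15]{SW}, we have
$\hat U(\xi)=A(|\xi|)$ and
$\int g(|\xi|)e(\xi y)\,d\xi=\int_0^\infty g(r)\omega(r,y)\,dr$, where
\begin{gather*}
 A(r)=\Gamma(\beta+1)\pi^{-\beta}(a/r)^{\frac d2+\beta}
      J_{\frac d2+\beta}(2\pi ar),\\
 \omega(r,y)=2\pi r^{\frac d2}|y|^{1-\frac d2}J_{\frac d2-1}(2\pi r|y|),
 \qquad \omega(r,0)=\frac{2\pi^{d/2}}{\Gamma(d/2)}r^{d-1}.
\end{gather*}
These formulas also hold for $d=1$. The case $\beta=0$ gives
$\cD(r,y)=(r/|y|)^{d/2}J_{d/2}(2\pi r|y|)$. For $\nu\ge-1/2$ the function
$s^{-\nu}J_\nu(s)$ is entire, with derivative $-s^{-\nu}J_{\nu+1}(s)$.
Hankel's expansion \cite[\S7.21]{W} states that, for every $K\ge1$ and as
$s\to\infty$,
\begin{equation}\label{hankel}
 J_\nu(s)=\sqrt{\frac2{\pi s}}\,
 \re\Big(e^{i(s-\frac{2\nu+1}4\pi)}\sum_{k=0}^{K-1}c_{\nu,k}s^{-k}\Big)
 +O(s^{-K-\frac12}),\qquad c_{\nu,0}=1.
\end{equation}
Consequently $|A(r)|+|A'(r)|\lesssim(1+r)^{-\kappa}$, and
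\begin{gather}
 A(r)=C_0a^{\frac{d-1}2}r^{-\kappa}
  \big(\cos(2\pi ar-\kappa\pi/2)+O(r^{-1})\big)\qquad(r\ge1),\label{A}\\
 |\omega(r,y)|+|y|\,|\cD(r,y)|\lesssim(r/|y|)^{\frac{d-1}2}
  \qquad(r>0,\ y\ne0).\label{decay}
\end{gather}

Let $\cN$ be the finite set $\{n\in\Z^d:|n|\le a+\sqrt d\}$, and define
\[
 R_\lambda(x)=S_\lambda(u)(x)-\sum_{n\in\cN}\sigma_\lambda(U)(x-n),
 \qquad x\in\T^d .
\]

\begin{thm}\label{thm:identity}
For each $\lambda\ge1$ there is a function $g_\lambda$ on $[0,\infty)$,
smooth except at $\lambda$, such that
\begin{equation}\label{g}
 |g_\lambda(r)|+|g_\lambda'(r)|\lesssim\lambda^{-\kappa}(1+|r-\lambda|)^{-M}
 \qquad(r\ne\lambda)
\end{equation}
for every $M>0$, and such that, for all $x\in\T^d$,
\begin{multline}\label{identity}
 R_\lambda(x)=A(\lambda)\Delta(\lambda,x)
 -\int_0^\infty g_\lambda'(r)\Delta(r,x)\,dr\\
 -\sum_{n\in\cN\setminus\{0\}}\int_0^\infty g_\lambda(r)\omega(r,x-n)\,dr .
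\end{multline}
\end{thm}

\begin{cor}\label{cor:transfer}
Let $\gamma\ge(d-1)/2$. If $\Delta(\lambda,x)=O(\lambda^\gamma)$, then
$R_\lambda(x)=O(\lambda^{\gamma-\kappa})$, uniformly in $x$ if the hypothesis
is uniform. For $\gamma>(d-1)/2$ the same holds with $o$ in place of $O$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Fix a real radial $\phi\in C_c^\infty(B_{1/2})$ with $\phi(0)=1$, and let
\[
 K_\lambda(y)=\phi(y)\cD(\lambda,y).
\]
Its Fourier transform $\one_{B_\lambda}*\hat\phi$ is a radial Schwartz
function, which we write as $\chi_\lambda(|\xi|)$. Put
$h_\lambda=\one_{[0,\lambda)}-\chi_\lambda$. Since $\int\hat\phi=1$,
\[
 h_\lambda(|\xi|)
 =\int\big(\one_{B_\lambda}(\xi)-\one_{B_\lambda}(\xi-v)\big)\hat\phi(v)\,dv .
\]
Since $\int\nabla\hat\phi=0$, the same integral with $\nabla\hat\phi$ in
place of $\hat\phi$ equals $-\nabla\hat K_\lambda(\xi)$. Both integrands
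vanish for $|v|<\big||\xi|-\lambda\big|$. Hence, for every $M$,
\begin{equation}\label{h}
 |h_\lambda(r)|+|\chi_\lambda'(r)|\lesssim(1+|r-\lambda|)^{-M}.
\end{equation}
Set $g_\lambda=h_\lambda A$. Then \eqref{g} follows from \eqref{h} and
$\lambda\le(1+r)(1+|r-\lambda|)$.

The function $K_\lambda*U$ is smooth and supported in $B_{a+1/2}$, so it
vanishes at $x-n$ for $n\notin\cN$. Poisson's formula for it reads
\[
 \sum_{m\in\Z^d}(\chi_\lambda A)(|m|)e(mx)
 =\sum_{n\in\cN}\int(\chi_\lambda A)(|\xi|)e(\xi(x-n))\,d\xi .
\]
Subtracting this from the definition of $R_\lambda$, we get
\[
 R_\lambda(x)=\sum_{m\in\Z^d}g_\lambda(|m|)e(mx)
 -\sum_{n\in\cN}\int g_\lambda(|\xi|)e(\xi(x-n))\,d\xi .
\]
Now $g_\lambda$ is right continuous, and its only jump is $-A(\lambda)$, at
$\lambda$. Thus
\[
 g_\lambda(s)=A(\lambda)\one_{[0,\lambda)}(s)
 -\int_0^\infty g_\lambda'(r)\one_{[0,r)}(s)\,dr .
\]
Insert this in the sum over $m$ and in the term $n=0$. By Fubini's theorem
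the result is \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
Use \eqref{g} and $1+r\le(1+\lambda)(1+|r-\lambda|)$ in \eqref{identity}.
Since $|x-n|\ge1/2$ for $n\ne0$, the last sum is
$O(\lambda^{(d-1)/2-\kappa})$ by \eqref{decay}. If
$|\Delta(r,x)|\le C_1(1+r)^\gamma+C_2$ for all $r$, the other two terms are
$O(C_1\lambda^{\gamma-\kappa}+C_2\lambda^{-\kappa})$. Under the
$o$-hypothesis, $C_1$ can be taken arbitrarily small.
\end{proof}

\section{Fourier inversion for the function $U$}\label{sec:inversion}

\begin{thm}\label{thm:inversion}
Let $d\ge1$.
\begin{enumerate}
\item The formula \eqref{pinsky} holds.
\item If $|y|=a$, then
$\sigma_\lambda(U)(y)=(L_{\beta,a}+o(1))\lambda^{-\beta}$.
\item Let $t_0>0$. Uniformly for $t=|y|\ge t_0$ with $t\ne a$,
\begin{multline}\label{tail}
 \sigma_\lambda(U)(y)-U(y)\\
 =-C_0\Big(\frac at\Big)^{\frac{d-1}2}\int_\lambda^\infty
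 \frac{\sin\big(2\pi(a-t)r-\beta\pi/2\big)}{r^{\beta+1}}\,dr
 +O(\lambda^{-\beta-1}).
\end{multline}
This is $O(\lambda^{-\beta-1})$ uniformly when $|y|$ stays away from $0$
and $a$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\sigma_\lambda(U)(y)=\int_0^\lambda A(r)\omega(r,y)\,dr$. The
expansion of the integrand determines this up to a constant, and we find the
constant by averaging. Take $\psi\in C_c^\infty((1,2))$ with $\int\psi=1$,
and let $\Psi(\xi)=\int_{|\xi|}^\infty\psi$. Then $\hat\Psi$ is a radial
Schwartz function of integral $1$, and
\begin{equation}\label{mean}
 \int\sigma_{Ts}(U)(y)\psi(s)\,ds
 =\int\hat U(\xi)\Psi\Big(\frac\xi T\Big)e(\xi y)\,d\xi
 =\int U\Big(y-\frac vT\Big)\hat\Psi(v)\,dv .
\end{equation}
As $T\to\infty$, this tends to $U(y)$ if $U$ is continuous at $y$. If
$\beta=0$ and $|y|=a$, it tends to the integral of $\hat\Psi$ over the
half-space $vy>0$, which is $1/2$. Whenever $\sigma_\lambda(U)(y)$ converges,
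its limit is that of \eqref{mean}.

(i) Let $\rho=(d-3)/2-\beta$ and take an integer $K>\max(1,\rho+1)$. By
\eqref{hankel},
\[
 A(r)\omega(r,0)=\re\Big(e(ar)\sum_{k=0}^{K-1}b_kr^{\rho-k}\Big)+O(r^{\rho-K}),
 \qquad b_0=2\pi aP^{[d]}_{\beta,a}e^{-i\kappa\pi/2}.
\]
Repeated integration by parts gives constants $C$ and $b_k'$ with
\[
 \sigma_\lambda(U)(0)
 =C+\re\Big(e(a\lambda)\sum_{k=0}^{K-1}b_k'\lambda^{\rho-k}\Big)
 +O(\lambda^{\rho-K+1}),\qquad b_0'=\frac{b_0}{2\pi ia}.
\]
The integrals $\int e(aTs)s^{\rho-k}\psi(s)\,ds$ decay faster than any power
of $T$. So \eqref{mean} yields $C=U(0)$. The term $k=0$ equals
$P^{[d]}_{\beta,a}\lambda^\rho\sin(2\pi a\lambda-\kappa\pi/2)$, which is the
main term of \eqref{pinsky}. The rest is $O(\lambda^{\rho-1})$.

(iii) For $t\ge t_0$ and $r\ge1$, multiplying the leading terms of
\eqref{hankel} gives
\begin{multline}\label{product}
 A(r)\omega(r,y)=C_0\Big(\frac at\Big)^{\frac{d-1}2}r^{-\beta-1}
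 \Big\{\sin\Big(2\pi(a-t)r-\frac{\beta\pi}2\Big)\\
 +\cos\Big(2\pi(a+t)r-\frac{(d+\beta)\pi}2\Big)+O(r^{-1})\Big\}.
\end{multline}
For real $b\ne0$, one integration by parts shows that
$\int_\lambda^\infty r^{-\beta-1}e(br)\,dr=O(|b|^{-1}\lambda^{-\beta-1})$.
Hence the last two terms in braces contribute $O(\lambda^{-\beta-1})$ to the
integral over $(\lambda,\infty)$. For $t\ne a$ the first contributes
$O(|a-t|^{-1}\lambda^{-\beta-1})$. Thus $\sigma_\lambda(U)(y)$ converges, its
limit is $U(y)$ by \eqref{mean}, and both assertions follow.

(ii) For $t=a$ the first term of \eqref{product} is
$-C_0\sin(\beta\pi/2)r^{-\beta-1}$. This is the derivative of
$L_{\beta,a}r^{-\beta}$, so
\[
 \sigma_\lambda(U)(y)=C+L_{\beta,a}\lambda^{-\beta}+O(\lambda^{-\beta-1})
\]
for some constant $C$. If $\beta<0$, then $C=o(\lambda^{-\beta})$. If
$\beta>0$ or $\beta=0$, then by \eqref{mean} the limit is $0$ or
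$1/2=L_{0,a}$, respectively, and so $C=0$.
\end{proof}

\section{Estimates for lattice sums}\label{sec:lattice}

We need two upper bounds and one lower bound.

\begin{lem}\label{lem:landau}
For $d\ge1$, $\Delta(\lambda,x)=O(\lambda^{d(d-1)/(d+1)})$ uniformly in
$x\in\T^d$.
\end{lem}

\begin{lem}\label{lem:novak}
Let $d\ge5$ and fix $x\in\T^d\setminus\{0\}$. Then
$\Delta(\lambda,x)=O(\lambda^{d-2})$. If $x\notin\Q^d$, then
$\Delta(\lambda,x)=o(\lambda^{d-2})$.
\end{lem}

\begin{lem}\label{lem:jump}
Let $d\ge2$ and fix $x\in\Q^d$ and $\ell>0$. There is $c>0$ such that, for
all large $\lambda$, some $r\in[\lambda,\lambda+\ell)$ satisfies
$\big|\sum_{|m|=r}e(mx)\big|\ge cr^{d-2}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:landau}]
If $d=1$ and $N$ is the integer with $N<\lambda\le N+1$, then
\[
 \Delta(\lambda,x)=\frac{\sin(2N+1)\pi x}{\sin\pi x}
 -\frac{\sin2\pi\lambda x}{\pi x}.
\]
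This is bounded, since $|2N+1-2\lambda|\le1$ and $1/\sin\pi x-1/(\pi x)$ is
bounded on $\T$.

Let $d\ge2$, $\lambda\ge2$ and $0<\ve\le1$. Take a nonnegative
$\eta\in C_c^\infty(B_1)$ of integral $1$, and put
$f_\pm=\one_{B_{\lambda\pm\ve}}*\ve^{-d}\eta(\cdot/\ve)$. Then
$f_-\le\one_{B_\lambda}\le f_+$. Write
\[
 \mathcal E_x(f)=\sum_mf(m)e(mx)-\int f(\xi)e(\xi x)\,d\xi .
\]
By Poisson's formula, \eqref{decay} and $|n-x|\ge|n|/2$,
\begin{align*}
 |\mathcal E_x(f_\pm)|
 &=\Big|\sum_{n\ne0}\cD(\lambda\pm\ve,n-x)\,\hat\eta(\ve(n-x))\Big|\\
 &\lesssim\lambda^{\frac{d-1}2}\sum_{n\ne0}|n|^{-\frac{d+1}2}(1+\ve|n|)^{-d}
 \lesssim(\lambda/\ve)^{\frac{d-1}2}.
\end{align*}
Moreover, with $f=f_+-f_-$,
\[
 |\Delta(\lambda,x)-\mathcal E_x(f_+)|\le\sum_mf(m)+\int f
 =\mathcal E_0(f)+2\int f
 \lesssim(\lambda/\ve)^{\frac{d-1}2}+\ve\lambda^{d-1}.
\]
Choose $\ve=\lambda^{-(d-1)/(d+1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:novak}]
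By \eqref{decay}, $\cD(\lambda,x)=o(\lambda^{d-2})$. So we must bound
$D_N=\sum_{|m|^2\le N}e(mx)$ by $O(N^{d/2-1})$ or $o(N^{d/2-1})$, for
integers $N\ge16$. Let $\delta=1/N$ and $z=t+i\delta$, and put
\[
 \theta_j(z)=\sum_{k\in\Z}e(k^2z+kx_j),\qquad
 \Theta(z)=\prod_{j=1}^d\theta_j(z)=\sum_{m\in\Z^d}e(|m|^2z+mx).
\]
Then $\Theta(z)/(1-e(z))=\sum_{n\ge0}D_ne(nz)$. We have $|e(-Nz)|=e^{2\pi}$,
and $|1-e(z)|\gtrsim|z|$ for $|t|\le1/2$. Extracting the $N$th coefficient
gives
\begin{equation}\label{circle}
 |D_N|\lesssim\int_{-1/2}^{1/2}\frac{|\Theta(z)|}{|z|}\,dt .
\end{equation}

{\bf Step 1: a bound for $\Theta$.}
Let $\mu$ be the length of a shortest nonzero vector of the planar lattice
$\Lambda=\Z z+\Z$. Its covolume is $\delta$, so $\mu\le2\sqrt\delta$ by
Minkowski's theorem. We claim that
\begin{equation}\label{theta}
 |\Theta(z)|\lesssim\mu^{-d/2}.
\end{equation}
Expand $|\theta_j|^2$ with indices $k+h$ and $k$, and apply Poisson's formula
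in $k$:
\begin{align*}
 |\theta_j(z)|^2
 &=\sum_he(hx_j)e^{-\pi\delta h^2}
   \sum_ke^{-\pi\delta(2k+h)^2}e\big(ht(2k+h)\big)\\
 &\le\frac1{2\sqrt\delta}\sum_{h,l}e^{-\pi\delta h^2-\pi(ht-l/2)^2/\delta}
 \le\frac1{2\sqrt\delta}\sum_{w\in\Lambda}e^{-\pi|w|^2/(4\delta)}.
\end{align*}
In the last step we put $w=2hz-l$. The points of $\Lambda$ lie, with spacing
$\mu$, on parallel lines at distance $\delta/\mu$ from each other. By
comparison with the integral, the sum of $e^{-\pi v^2/(4\delta)}$ over an
arithmetic progression of step $\alpha$ is at most $1+2\sqrt\delta/\alpha$.
Therefore
\[
 |\theta_j(z)|^2\le\frac1{2\sqrt\delta}\Big(1+\frac{2\sqrt\delta}\mu\Big)
 \Big(1+\frac{2\mu}{\sqrt\delta}\Big)\le\frac{10}\mu ,
\]
which proves \eqref{theta}.

{\bf Step 2: the range $|z|\le2\sqrt\delta$.}
Apply Poisson's formula to $\Theta$ itself. Since $x\notin\Z^d$ and
$e^{-s}\lesssim s^{-d}$,
\[
 |\Theta(z)|\le|2z|^{-d/2}\sum_{n\in\Z^d}
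 \exp\Big(-\frac{\pi\delta|x-n|^2}{2|z|^2}\Big)
 \lesssim|z|^{3d/2}\delta^{-d}.
\]
This range thus contributes $O(\delta^{-d/4})$ to \eqref{circle}, which is
$o(N^{d/2-1})$ because $d>4$.

{\bf Step 3: the range $|z|>2\sqrt\delta$.}
Write a shortest vector as $qz-p$ with $q\ge0$. From
$|qz-p|\le2\sqrt\delta\le1/2$ we get $q\ge1$, $0<|p|\le q$ and
$|z|\ge|p|/(2q)$. On the set of $t$ belonging to a given pair $(p,q)$,
substitute $t=p/q+\delta s$, so that $\mu=q\delta|s+i|$. By \eqref{theta},
this range contributes at most a constant times
\begin{equation}\label{arcs}
 N^{\frac d2-1}\sum_{q\ge1}\sum_{0<|p|\le q}\frac q{|p|}\int_\R
 \min\Big\{\delta^{\frac d2}\Big|\Theta\Big(\frac pq+\delta(s+i)\Big)\Big|,\
 (q|s+i|)^{-\frac d2}\Big\}\,ds .
\end{equation}
Using the second entry of the minimum, we bound the double sum by a constant
times $\sum_qq^{1-d/2}\log(2q)$, which is finite for $d\ge5$. This proves the
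first assertion.

Suppose that $x_j\notin\Q$, and fix $p,q,s$. The sequence $e(pk^2/q+kx_j)$
has bounded partial sums, because on each residue class modulo $q$ it is a
geometric progression with ratio $e(qx_j)\ne1$. The total variation of
$v\mapsto e(\delta(s+i)v^2)$ on $\R$ is finite and independent of $\delta$.
By partial summation, $\theta_j(p/q+\delta(s+i))=O(1)$ as $\delta\to0$. The
other factors of $\Theta$ are trivially $O(\delta^{-1/2})$. So the first
entry of the minimum tends to $0$, and \eqref{arcs} is $o(N^{d/2-1})$ by
dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Choose a positive multiple $q$ of $4$ with $qx\in2\Z^d$. The function
$F(m)=e(|m|^2/q+mx)$ has period $q$ in each variable. Its mean value $F_0$ is
not zero, since for each $j$
\[
 \Big|\sum_{k\bmod q}e\Big(\frac{k^2}q+kx_j\Big)\Big|^2
 =\sum_{h\bmod q}e\Big(\frac{h^2}q+hx_j\Big)
  \sum_{k\bmod q}e\Big(\frac{2hk}q\Big)=2q .
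\]
Here only $h=0$ and $h=q/2$ contribute. Now $F-F_0$ is a finite linear
combination of characters $e(mv)$ with $v\in\T^d\setminus\{0\}$. Hence
Lemma~\ref{lem:landau} and \eqref{decay} give
$\sum_{|m|<\lambda}F(m)=F_0|B_\lambda|+o(\lambda^{d-1})$. It follows that,
for large $\lambda$,
\[
 \sum_{\lambda\le r<\lambda+\ell}\Big|\sum_{|m|=r}e(mx)\Big|
 \ge\Big|\sum_{\lambda\le|m|<\lambda+\ell}F(m)\Big|\gtrsim\lambda^{d-1}.
\]
The outer sum has $O(\lambda)$ terms, because $r^2$ is an integer.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

For $x\in\T^d$, every $n\in\Z^d$ with $|x-n|\le a$ belongs to $\cN$.
Therefore
\begin{equation}\label{master}
 S_\lambda(u)(x)-u(x)
 =\sum_{n\in\cN}\big(\sigma_\lambda(U)-U\big)(x-n)+R_\lambda(x).
\end{equation}
By Theorem~\ref{thm:inversion}, each of the $r_d(a:x)$ terms with $|x-n|=a$
is $(L_{\beta,a}+o(1))\lambda^{-\beta}$. Every other term with $x-n\ne0$ is
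$O(\lambda^{-\beta-1})$. Since $d(d-1)/(d+1)-\kappa=c(d)-\beta$,
Lemma~\ref{lem:landau} and Corollary~\ref{cor:transfer} give
\begin{equation}\label{R}
 R_\lambda(x)=O(\lambda^{c(d)-\beta})\quad\text{uniformly on }\T^d .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:origin}}

Take $x=0$ in \eqref{master}, and use \eqref{R} and $c(d)\ge-1$. The formula
\eqref{pinsky} is Theorem~\ref{thm:inversion}~(i). \qed

\subsection{Proof of Theorem~\ref{thm:point}}

For $x\ne0$, \eqref{master} says that
$W_\lambda(x)=\lambda^\beta R_\lambda(x)+o(1)$.

(i) Here $c(d)<0$, so $W_\lambda(x)\to0$ by \eqref{R}. On a compact subset of
$E_a$ the numbers $|x-n|$ stay away from $0$ and $a$. So \eqref{master} is
uniformly $O(\lambda^{c(d)-\beta})$ there.

(ii) We have $d-2-\kappa=(d-5)/2-\beta$. The two upper bounds therefore
follow from Lemma~\ref{lem:novak} and Corollary~\ref{cor:transfer}.

Now let $x\in\Q^d$. Apply Lemma~\ref{lem:jump} with $\ell=1/(6a)$ to large
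$\lambda$ with $2\pi a\lambda-\kappa\pi/2\in\pi\Z$. On
$[\lambda,\lambda+\ell)$ the cosine in \eqref{A} has modulus at least $1/2$.
We obtain arbitrarily large $r$ with
\begin{equation}\label{jump}
 |S_{r+0}(u)(x)-S_r(u)(x)|=\Big|A(r)\sum_{|m|=r}e(mx)\Big|
 \gtrsim r^{\frac{d-5}2-\beta}.
\end{equation}
For these $r$ we have $|W_{r+0}(x)-W_r(x)|\gtrsim r^{(d-5)/2}$, so the upper
limit is positive. \qed

\begin{rem}
The proof of \eqref{jump} needs only $d\ge2$. It thus also gives divergence
at every rational point when $d=4$ and $-1<\beta\le-1/2$. For earlier work on
divergence in four dimensions see \cite[Remark~1.1]{KN} and \cite{OFKN}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:gibbs}}

For large $\lambda$ and $n\ne0$ we have $|x_\lambda^\pm-n|\ge1/2>a$. Since
$c(d)<0$, everything on the right of \eqref{master} except the term $n=0$ is
$o(\lambda^{-\beta})$. For that term use \eqref{tail} with
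$a-t=\pm(2\pm\beta)/(4\lambda)$. The substitution
$s=2\pi|a-t|r\mp\beta\pi/2$ turns the integral in \eqref{tail} into
\[
 \pm\Big(\frac{\pi(2\pm\beta)}{2\lambda}\Big)^\beta
 \int_\pi^\infty\frac{\sin s}{(s\pm\frac\beta2\pi)^{\beta+1}}\,ds .
\]
Multiply by $-C_0(a/t)^{(d-1)/2}\lambda^\beta$ and note that $t\to a$. \qed

\subsection{Proof of Theorem~\ref{thm:ae}}

The functions $f_n(x)=\sum_{|m|^2=n}\hat U(m)e(mx)$ are orthogonal in
$L^2(\T^d)$. Let
\[
 M_k=\max_{2^k\le N<2^{k+1}}\Big|\sum_{n=2^k}^Nf_n\Big| .
\]
Each range of summation is a disjoint union of at most $k+1$ dyadic
subintervals $I$ of $[2^k,2^{k+1})$ of length at least $1$. By the
Cauchy--Schwarz inequality, $M_k^2\le(k+1)\sum_I|\sum_{n\in I}f_n|^2$, where
$I$ runs over all such intervals. Each $n$ lies in $k+1$ of them, so
\[
 \|M_k\|_2^2\le(k+1)^2\sum_{2^k\le|m|^2<2^{k+1}}|A(|m|)|^2
 \lesssim(k+1)^2\,2^{-k(\beta+\frac12)}.
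\]
Hence $\sum_k\|M_k\|_2<\infty$, and $\sum_nf_n$ converges both a.e.\ and in
$L^2$. Its sum has the same Fourier coefficients as $u$, so it equals $u$
a.e. \qed

\section{The relation to Hardy's conjecture}\label{sec:relation}

The following equivalence is proved in \cite[Theorem~7.1]{KN} for $d=2,3$.
For $d\ge4$ the implication from (ii) to (i) is \cite[Theorem~7.2]{KN}. When
$d=2$ and $x=0$, condition (ii) is Hardy's conjecture.

\begin{thm}
Let $d\ge1$ and $0<a<1/2$, and fix $x\in\T^d$. The following are equivalent:
\begin{enumerate}
\item $S_\lambda(u_{\beta,a})(x)-\sigma_\lambda(U_{\beta,a})(x)\to0$ for
every $\beta>-1$;
\item $\Delta(\lambda,x)=O(\lambda^{\frac{d-1}2+\ve})$ for every $\ve>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $|x-n|\ge1/2>a$ for $n\ne0$, the difference in (i) equals
$R_\lambda(x)+O(\lambda^{-\beta-1})$. Under (ii) this is
$O(\lambda^{\ve-\beta-1})$ for every $\ve>0$, by
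Corollary~\ref{cor:transfer}. So (i) follows.

Conversely, assume (i) and write $\Delta(r)=\Delta(r,x)$. Let $0<\ve<1$ and
$\gamma=(d-1)/2+\ve$. For $j=1,2$ put $\beta_j=-1+j\ve/2$. Let $A_j$,
$\kappa_j$ and $F_j(\lambda)$ denote $A$, $\kappa$ and the difference in (i)
for $\beta=\beta_j$. Then $\kappa_j\le\gamma$, the function $F_j$ is bounded,
and $dF_j=A_j\,d\Delta$ as Stieltjes measures.

For large $r$ the functions $V_j=r^{\kappa_j}A_j$ and their first derivatives
are bounded. Also $V_1^2+V_2^2\gtrsim1$, because the two phases in \eqref{A}
differ by $\pi\ve/4$. Thus, for large $r$,
\[
 d\Delta=w_1\,dF_1+w_2\,dF_2,\qquad
 w_j=\frac{r^{\kappa_j}V_j}{V_1^2+V_2^2},\qquad
 |w_j|+|w_j'|\lesssim r^\gamma .
\]
Integration by parts gives $|\Delta(r)-\Delta(s)|\lesssim(1+s)^\gamma$ for
$|r-s|\le1$; for bounded $s$ this is trivial. Hence
\[
 |\Delta(r)-\Delta(\lambda)|\lesssim\lambda^\gamma(1+|r-\lambda|)^{\gamma+1}
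 \qquad(r>0,\ \lambda\ge1).
\]
The kernel $K_\lambda$ of Section~\ref{sec:identity} is supported in
$B_{1/2}$, so Poisson's formula gives
\[
 \sum_m\chi_\lambda(|m|)e(mx)=K_\lambda(x)
 =\int\chi_\lambda(|\xi|)e(\xi x)\,d\xi .
\]
This means that $\int_0^\infty\chi_\lambda'(r)\Delta(r)\,dr=0$. Consequently,
by \eqref{h},
\[
 \chi_\lambda(0)\Delta(\lambda)
 =\int_0^\infty\chi_\lambda'(r)\big(\Delta(r)-\Delta(\lambda)\big)\,dr
 =O(\lambda^\gamma).
\]
Since $\chi_\lambda(0)\to1$, again by \eqref{h}, we obtain (ii).
\end{proof}

\end{document}
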